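\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem*{informal}{Theorem}
\newtheorem*{running}{Charging Example}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\viol}{\mathrm{viol}}
\newcommand{\polylog}{\mathrm{polylog}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\tO}{\widetilde O}
\newcommand{\Main}{\mathsf{PurePrice}}
\newcommand{\Scale}{\mathsf{Scale}}
\newcommand{\Shrink}{\mathsf{Shrink}}

\title{Jointly Private Convex Programming at the Laplace Rate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
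\maketitle

\begin{abstract}
Hsu, Huang, Roth and Wu showed how to solve linearly separable convex programs under $(\eps,\delta)$-joint differential privacy, with a loss in both the objective and the coupling constraints. We give a polynomial-time algorithm for the same programs with $\delta=0$. If one agent's effect on the constraints is at most $\Delta$ in $\ell_1$ norm, then every constraint is violated by at most $\tO(\Delta/\eps)$. The numbers of agents and constraints enter only through logarithms. The objective loss can be any $\gamma>0$, at a cost doubly logarithmic in $1/\gamma$. For general packing problems, the best previous guarantee with $\delta=0$ grew with the square root of the number of agents.

Our bound is optimal up to logarithmic factors. More generally, for every symmetric convex sensitivity set we determine the optimal total violation under pure joint privacy, again up to logarithmic factors. For $\delta>0$, we keep the violation bound of Hsu et al.\ and make their objective loss exponentially small.
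\end{abstract}

\section{Introduction}

On a winter evening, a hundred thousand electric cars come home and plug in. The network operator has to decide when each of them charges, without overloading any feeder in any hour. The owners report where they are parked and when they will leave. No owner's report should be deducible from the schedules handed to everybody else.

Suppose that a car charges for at most $d$ hours. If the operator only had to \emph{publish the load} of a fixed schedule, the Laplace mechanism would do it with error about $d/\eps$ for each feeder and hour, however large the network. Does it cost more to \emph{choose} the best schedule?

Hsu, Huang, Roth and Wu~\cite{HHRW} gave a framework for such questions. It covers convex programs in which each of $n$ agents owns a block of variables and the blocks interact through $k$ coupling constraints. Allocation, multi-commodity flow and knapsack problems all have this form. Their main theorem gives an $(\eps,\delta)$-jointly private algorithm which, with probability $1-\beta$, has
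\begin{equation}\label{eq:old}
 \text{total violation at most }\;
 E=O\Big(\frac{k\sigma}{\eps}\log^{1/2}\frac w\delta\,\log\frac{wk}{\beta}\Big)
 \quad\text{and objective at least }\;\OPT-\tau E .
\end{equation}
Here $\sigma$ is the $\ell_2$ sensitivity of the constraints, $w$ is the width (typically about $n$), and $\tau$ bounds the value of one unit of violation.

That algorithm, and its sharpest successors~\cite{HZ18,HZ19,CC24}, publish a long sequence of noisy prices. The noise averages out over the sequence only because advanced composition is available, and this requires $\delta>0$. Under \emph{pure} privacy, the best result we know for general packing problems pays a factor $\sqrt n$~\cite{HZ18}.

\subsection{Our Results and Techniques}

We show that, up to logarithms, optimizing costs no more than the Laplace mechanism.

\begin{informal}[Informal; see Theorem~\ref{thm:main}]
For linearly separable convex programs with $\ell_1$ sensitivity $\Delta$, there is a polynomial-time $(\eps,0)$-jointly differentially private algorithm that satisfies all personal constraints, has objective at least $\OPT-\gamma$, and violates each coupling constraint by at most $\tO(\Delta/\eps)$. The hidden factor is polylogarithmic in $k$ and $w/\Delta$, and doubly logarithmic in $\tau/\gamma$.
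\end{informal}

Two further results complete the picture.
\begin{itemize}
\item \emph{Approximate privacy} (Theorem~\ref{thm:approx}). Under the hypotheses of~\eqref{eq:old}, each constraint can be held to violation $O(E/k)$ while the objective loss drops from $\tau E$ to $\tau kw\,2^{-kw}$.
\item \emph{Every sensitivity set} (Theorems~\ref{thm:general} and~\ref{thm:lower}). Suppose one agent's effect on the constraints lies in a symmetric convex body $K$. Then the optimal total violation under pure joint privacy is, up to logarithmic factors,
\[
 \frac1\eps\,\sup_{s>0}\; s\ln N(K,sB_1),
\]
where $N(K,sB_1)$ is the number of $\ell_1$ balls of radius $s$ needed to cover $K$. In particular, the main theorem is nearly tight. The algorithm for general $K$ is not efficient.
\end{itemize}

Table~\ref{tab:packing} shows what this means for packing.

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.2}
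\begin{tabular}{|l|l|l|l|}
\hline
 & Privacy & Supply per resource & Welfare\\ \hline
Gross substitutes only~\cite{HHRRW} & pure & $\tO(d^3/\alpha^3\eps)$ & $\OPT-\alpha n$\\
General packing~\cite{HZ18} & pure & $\tO(k\sqrt n/\alpha\eps)$ & $\OPT-\alpha n$\\
General packing, this paper & pure & $\tO(d/\alpha\eps)$ & $(1-\alpha)\OPT-2^{-n}$\\ \hline
General packing~\cite{HZ18,HZ19} & $\delta>0$ & $\tO(\sqrt k/\alpha\eps)$ & $\OPT-\alpha n$\\
General packing, this paper & $\delta>0$ & $\tO(\sqrt d/\alpha\eps)$ & $(1-\alpha)\OPT-2^{-n}$\\ \hline
\end{tabular}
\caption{Supply that suffices for a feasible solution when each agent uses at most $d\le k$ units in total. Our solutions, like those of~\eqref{eq:old}, are fractional. Those of~\cite{HHRRW} are integral.}
\label{tab:packing}
\end{table}

Like earlier work, we coordinate the agents through prices. Instead of averaging over a long sequence of prices, we locate one price vector to very high precision, using polylogarithmically many private steps. There are three ingredients.

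The first is a purely private way to minimize the dual function. One application of the exponential mechanism loses a factor $k$. We instead keep a box of candidate prices and halve its side repeatedly. Suppose the good prices are within $\ell_1$ distance $\varrho$ of a known point. Under a Laplace prior, a good box of side $s$ has probability $\exp(-\tO(\varrho/s))$. Meanwhile, one agent changes the variation of the dual function across the current box by only $O(\Delta s)$. The loss of the exponential mechanism is proportional to the product of $\varrho/s$ and $\Delta s$, so $s$ cancels. All the distributions involved are log-concave.

The second ingredient turns a small dual value into a small excess demand. After each minimization we add a norm penalty centered at the point just found, which halves the search radius. After logarithmically many rounds, the radius is so small that the demand, averaged over tiny random price shifts, is nearly constant. The excess demand is then bounded by the total slope of the penalties.

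The third ingredient removes the objective loss. We privately find the scale of prices at which a little extra supply is worth more than all our errors. This is a search among powers of two, which explains the double logarithm.

\subsection{Related Work}

Differential privacy is due to Dwork et al.~\cite{DMNS}, and joint differential privacy to Kearns et al.~\cite{KPRU}. Hsu et al.~\cite{HHRRW} introduced the billboard model and gave purely private auctions for matchings and gross substitutes. Dinitz et al.~\cite{DLLZ} obtain purely edge-private $b$-matchings with approximation factor close to two. Both methods rely on the combinatorial structure of their problems.

The closest successors of~\cite{HHRW} are by Huang and Zhu~\cite{HZ18,HZ19} and by Chen and Chua~\cite{CC24}. Huang and Zhu run noisy multiplicative weights on the dual of a packing program, and prove a nearly matching lower bound on the supply for $\delta>0$. They point out that neither this method nor that of~\cite{HHRW} gives a nontrivial pure guarantee. Their pure result comes from a separate online algorithm. Chen and Chua analyze noisy dual mirror descent for convex resource allocation with $\delta>0$. Per-constraint guarantees for $\delta>0$ are therefore not new, and Theorem~\ref{thm:approx} uses the same dynamics as these papers. What it adds is the choice of scale that makes the objective loss negligible. Yang et al.~\cite{YZMR} study the online problem.

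Our proofs borrow several ideas. The exponential mechanism is from~\cite{MT}, and its efficient use in convex optimization from~\cite{BST}. Ghazi et al.~\cite{GGKKM} study pure privacy with sparse gradients. Chaining was used for private query release in~\cite{BBNS}, and iterative localization for private optimization in~\cite{FKT,ALD}. Our outer loop is a version of recursive regularization~\cite{AZ}, which was used privately in~\cite{ABGGMU,BGM}. We use unsquared norms, as in Ekeland's variational principle~\cite{Eke}. Smoothing by random shifts is standard~\cite{DBW}, and Cummings et al.~\cite{CLRRW} coordinate a regularized separable program with a single price vector. Our lower bound combines the packing argument of Hardt and Talwar~\cite{HT} with the idea, from~\cite{HZ18}, of reading a statistic off the allocations of other agents.

\section{Preliminaries}

We write $B_p$ for the unit ball of $\ell_p^k$, and $y_+$ for the coordinatewise positive part of $y$. Throughout, $\eps\in(0,1]$ and $\beta\in(0,1/2)$.

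\subsection{Differential Privacy}

Two databases of $n$ records are \emph{neighbors} if they differ in one record. A mechanism $\mathcal M$ is \emph{$(\eps,\delta)$-differentially private} if $\Pr[\mathcal M(D)\in X]\le e^\eps\Pr[\mathcal M(D')\in X]+\delta$ for all neighbors $D,D'$ and events $X$. A mechanism with one output per agent is \emph{$(\eps,\delta)$-jointly differentially private} if, whenever $D$ and $D'$ differ in record $i$, this inequality holds for the tuple of outputs of the agents other than $i$. We omit $\delta$ when it is zero. Privacy parameters add under adaptive composition.

\begin{lemma}[Billboard lemma~\cite{HHRRW}]\label{lem:billboard}
If each agent's output is a function of her own record and of one common $(\eps,\delta)$-differentially private message, then the mechanism is $(\eps,\delta)$-jointly differentially private.
\end{lemma}

\begin{lemma}[Sparse vector; see {\cite[Section 3.6]{DR}}]\label{lem:sv}
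Given a threshold and $J+1$ queries of sensitivity $s$, there is an $\eps$-differentially private mechanism that labels the queries in turn as ``above'' or ``below'' and stops at the first ``below''. With probability $1-\beta$, no label is wrong by more than $8s\ln(2(J+1)/\beta)/\eps$.
\end{lemma}

\begin{lemma}[Exponential mechanism~\cite{MT,BST}]\label{lem:em}
Draw a point with density proportional to $e^{-f}$ with respect to a public measure $\mu$, where $f=f_D$.
\begin{enumerate}
\item[(i)] If for all neighbors $f_D-f_{D'}$ takes values in an interval of length $\eps$, then the draw is $\eps$-differentially private.
\item[(ii)] If $\mu$ has mass at most $1$ and $f\le f_0$ on a set $X$, then $\Pr[f>f_0+t]\le e^{-t}/\mu(X)$.
\item[(iii)] If $\mu$ is uniform on a compact convex subset of $\RR^k$ and $f$ is continuous and convex, then $\Pr[f>\min f+t]\le 2^ke^{-t/2}$.
\end{enumerate}
\end{lemma}
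\begin{proof}
Parts (i) and (ii) are immediate from the form of the density. For (iii), translate so that $\min f=f(0)=0$. Then $f(x)/2\ge f(x/2)$, so $\int e^{-f/2}d\mu\le 2^k\int e^{-f}d\mu$. Apply Markov's inequality to $e^{f/2}$.
\end{proof}

\subsection{Linearly Separable Convex Programs}

We use the model of~\cite{HHRW}. The record of agent $i\in[n]$ specifies a nonempty compact convex set $S^{(i)}$, a continuous concave function $v^{(i)}\colon S^{(i)}\to\RR$, and a map $c^{(i)}\colon S^{(i)}\to\RR^k$ with continuous convex coordinates. There may also be an agent $0$, whose data and output are public. The vector $b\in\RR^k$ is public. For $x\in S=\prod_iS^{(i)}$, put
\[
 v(x)=\sum_i v^{(i)}(x^{(i)}),\qquad l(x)=\sum_i c^{(i)}(x^{(i)})-b,\qquad \viol_p(x)=\|l(x)_+\|_p .
\]
The program is $\OPT=\max\{v(x):x\in S,\ l(x)\le0\}$. Thus $\viol_1$ is the total violation and $\viol_\infty$ is the largest violation. Accuracy statements concern feasible programs, while privacy holds for all programs in the class.

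For prices $\lambda\in\RR^k_+$, let $x^{(i)}(\lambda)$ maximize $v^{(i)}(\cdot)-\ip{\lambda}{c^{(i)}(\cdot)}$ over $S^{(i)}$. Ties are broken by a fixed measurable rule that sees only $\lambda$ and record $i$. Let $x(\lambda)$ be the tuple of these \emph{best responses}. Running times count real arithmetic operations and best responses, the latter with their values under $v^{(i)}$ and $c^{(i)}$.

\begin{definition}
Let $K\subset\RR^k$ be an origin-symmetric convex body. A class of programs has
\begin{itemize}
\item \emph{sensitivity set} $K$ if $l_D(x_D(\lambda))-l_{D'}(x_{D'}(\lambda))\in K$ for all neighbors and all $\lambda\ge0$;
\item \emph{width} $w$ if $\|l(x)\|_\infty\le w$ for all its programs and all $x\in S$;
\item \emph{gap} $V$ if $\max_{x\in S}v(x)\le\OPT+V$ for all its feasible programs.
\end{itemize}
It has \emph{$\ell_1$ sensitivity} $\Delta$ if we can take $K=\Delta B_1$, and \emph{$\ell_2$ sensitivity} $\sigma$ if we can take $K=\sigma B_2$.
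\end{definition}

A class with gradient sensitivity $\sigma$ in the sense of~\cite{HHRW} has $\ell_2$ sensitivity $\sigma$, and hence $\ell_1$ sensitivity at most $\sigma\sqrt k$. That paper also assumes a \emph{dual bound} $\tau$, meaning that $v(x)\le\OPT+\tau\,\viol_1(x)$ on $S$. This gives gap $V=\tau kw$. We need only the gap. For instance, if all values lie in $[0,1]$ and there is no agent $0$, then $V=n$ works.

\begin{running}
There is one constraint for each feeder and hour. Each car draws a vector in $[0,1]^k$ of $\ell_1$ norm at most $d$, and has a value in $[0,1]$ for it. So $\Delta=2d$ and $V=n$. Capacities above $n$ can be ignored, so the width is at most $n$.
\end{running}

The \emph{dual function} is $g(\lambda)=\max_{x\in S}\{v(x)-\ip{\lambda}{l(x)}\}$, defined for all $\lambda\in\RR^k$.

\begin{lemma}\label{lem:dual}
The function $g$ is convex and $w$-Lipschitz in $\ell_1$. For $\lambda\ge0$, the vector $-l(x(\lambda))$ is a subgradient at $\lambda$, and $g(\lambda)\ge\OPT$. For neighbors $D,D'$ and $\lambda,\lambda'\ge0$,
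\[
 \big|(g_D-g_{D'})(\lambda)-(g_D-g_{D'})(\lambda')\big|\le\max_{u\in K}\ip{u}{\lambda-\lambda'} .
\]
\end{lemma}
\begin{proof}
The function $g$ is a maximum of affine functions with slopes $-l(x)$, and the one given by an optimal $x$ is at least $\OPT$ on $\RR^k_+$. This gives the first claims. On the segment $\lambda_t=\lambda'+t(\lambda-\lambda')$, the Lipschitz function $t\mapsto g(\lambda_t)$ has derivative $-\ip{l(x(\lambda_t))}{\lambda-\lambda'}$ almost everywhere. Subtract the derivatives for $D$ and $D'$, and integrate.
\end{proof}

\section{Private Price Localization}\label{sec:main}

Most of the argument does not depend on the norm in which violation is measured, and we will use this in Section~\ref{sec:var}. So fix $p\in[1,\infty]$, and let $\|\cdot\|$ denote the dual norm $\|\cdot\|_{p^*}$, which we use for prices. Assume that $K\subseteq\Delta B_p$. Increase $w$ if necessary so that $w\ge\Delta$, and fix a target loss $\gamma\in(0,V]$. The \emph{main case} is
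\[
 K=\Delta B_1,\qquad p=\infty,\qquad \|\cdot\|=\|\cdot\|_1 .
\]

\subsection{Algorithm}

The first step chooses a scale for the prices. Define
\[
 \phi(t)=\min\{g(\lambda):\lambda\ge0,\ \|\lambda\|\le t\},\qquad
 J=\Big\lceil\log_2\frac V\gamma\Big\rceil,\qquad
 \Theta_0=\frac{65\Delta}{\eps}\ln\frac{6(J+1)}{\beta}.
\]
The function $\phi$ is convex and nonincreasing, with values in $[\OPT,\OPT+V]$. Algorithm~\ref{alg:scale} looks for the place where it becomes flat.

\begin{algorithm}[ht]
\caption{$\Scale(\Theta)$, for $\Theta\ge\Theta_0$}\label{alg:scale}
\begin{enumerate}
\item For $i=0,\dots,J$, let $r_i=2^i\gamma/\Theta$, and compute $q_i=\big(\phi(2r_i)-\phi(4r_i)\big)/(2r_i)$ deterministically to within $\Delta/2$.
\item Run sparse vector on these values, with threshold $2\Theta$, sensitivity $4\Delta$ and privacy $\eps/2$.
\item Return $r=r_i$ for the index labeled ``below'', or $r=r_J$ if there is none.
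\end{enumerate}
\end{algorithm}

Next we need to minimize penalized versions of $g$. Call $F=F_D$ \emph{admissible} if
\[
 F(\lambda)=\frac1M\sum_{m=1}^Mg_D(\lambda+U_m)+P(\lambda),
\]
where the shifts $U_m\ge0$ and the convex function $P\colon\RR^k\to\RR$ are public. Write $F^*=\inf_{\lambda\ge0}F(\lambda)$.

\begin{definition}\label{def:local}
An \emph{$(\eps',\beta',\kappa)$-minimizer} is an $\eps'$-differentially private procedure that takes an admissible $F$, a public center $z\ge0$ and a public radius $\varrho>0$, and returns a point $\hat\lambda\ge0$ with the following property. If $F^*$ is finite and
\begin{equation}\label{eq:promise}
 \text{every $\lambda\ge0$ with $F(\lambda)\le F^*+\kappa\varrho$ satisfies $\|\lambda-z\|\le\varrho$,}
\end{equation}
then $F(\hat\lambda)\le F^*+\kappa\varrho$ with probability at least $1-\beta'$. We require $\kappa\ge\Delta$.
\end{definition}

Algorithm~\ref{alg:shrink} is our minimizer for the main case. Each of its draws may come from any density within a factor $e^{\pm\eps_0/4}$ of the stated one. Appendix~\ref{app:time} shows how to make such draws in polynomial time.

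\begin{algorithm}[ht]
\caption{$\Shrink(F,z,\varrho)$, with privacy parameter $\eps'\le1$}\label{alg:shrink}
Let $L=\lceil\log_2k\rceil$, $\eps_0=\eps'/(L+1)$, $\theta=\ln(2k)$, $s_i=2^{-i}\varrho$ and $Q_0=(z+s_0B_\infty)\cap\RR^k_+$.
\begin{enumerate}
\item For $i=1,\dots,L$:
 \begin{enumerate}
 \item For $\zeta\in Q_{i-1}+s_iB_\infty$, let $\Phi_i(\zeta)$ be the minimum of $F$ on $Q_{i-1}\cap(\zeta+s_iB_\infty)$.
 \item Draw $\zeta_i\in Q_{i-1}+s_iB_\infty$ with density proportional to
 $\displaystyle\exp\Big(-\frac{\theta\|\zeta-z\|_1}{s_i}-\frac{\eps_0\Phi_i(\zeta)}{8\Delta s_i}\Big)$.
 \item Let $Q_i=Q_{i-1}\cap(\zeta_i+s_iB_\infty)$.
 \end{enumerate}
\item Return $\hat\lambda\in Q_L$, drawn with density proportional to $\exp\big(-\eps_0F(\lambda)/(4\Delta s_L)\big)$.
\end{enumerate}
\end{algorithm}

Algorithm~\ref{alg:main} is the full solver.

\begin{algorithm}[ht]
\caption{$\Main$}\label{alg:main}
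Let $\omega=kw/\Delta$, $R=\lceil11+5\log_2\omega\rceil$, $M=\lceil8\omega^2(kR+\ln(3/\beta))\rceil$ and $\Theta=\Theta_0$.\\
Fix an $(\frac{\eps}{2R},\frac{\beta}{3R},\kappa)$-minimizer ($\Shrink$ in the main case). Let $a=4\kappa$ and $A=(R+2)a+3\Theta$.
\begin{enumerate}
\item Let $r=\Scale(\Theta)$, and put $\eta_t=6\omega\Delta r\,2^{-t}$ and $\varrho_t=\eta_t/(2\kappa)$.
\item Draw $U_1,\dots,U_M$ independently and uniformly from $[0,r/\omega]^k$. Let
\[
 G(\lambda)=\frac1M\sum_{m=1}^Mg(\lambda+U_m),\qquad F_0(\lambda)=G(\lambda)+A\|\lambda\|,\qquad\lambda_0=0 .
\]
\item For $t=0,\dots,R-1$, let $F_{t+1}(\lambda)=F_t(\lambda)+a\|\lambda-\lambda_t\|$, and let $\lambda_{t+1}$ be the output of the minimizer on $(F_{t+1},\lambda_t,\varrho_t)$.
\item Give each agent $i$ the point $\bar x^{(i)}=\frac1M\sum_{m=1}^Mx^{(i)}(\lambda_R+U_m)\in S^{(i)}$.
\end{enumerate}
\end{algorithm}

\subsection{Privacy}

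\begin{lemma}\label{lem:priv}
$\Scale$ is $\eps/2$-differentially private. In the main case, $\Shrink$ is $\eps'$-differentially private.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:dual}, $g_D-g_{D'}$ is $\Delta$-Lipschitz in $\|\cdot\|$ on $\RR^k_+$. So $\phi_D(t)-\phi_{D'}(t)$ is within $\Delta t$ of $g_D(0)-g_{D'}(0)$. Hence $q_i$ has sensitivity $3\Delta$, its computed value has sensitivity $4\Delta$, and Lemma~\ref{lem:sv} applies.

In the main case, Lemma~\ref{lem:dual} shows that $F_D-F_{D'}$ is $\Delta$-Lipschitz in $\ell_\infty$. Fix the draws before step $i$. The box $Q_{i-1}$ has sides at most $4s_i$, so on this box $F_D-F_{D'}$ takes values in an interval of length $4\Delta s_i$. The difference between the two versions of $\Phi_i$ takes values in the same interval. By Lemma~\ref{lem:em}(i), an exact draw of $\zeta_i$ is $\eps_0/2$-private, so an approximate draw is $\eps_0$-private. The same holds for the last draw, since $Q_L$ has sides at most $2s_L$. Now compose the $L+1$ draws.
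\end{proof}

\begin{theorem}\label{thm:priv}
$\Main$ is $\eps$-jointly differentially private.
\end{theorem}
\begin{proof}
The shifts depend on the data only through $r$. Given $r$, the shifts and $\lambda_0,\dots,\lambda_t$, the function $F_{t+1}$ is admissible. So $(r,U_1,\dots,U_M,\lambda_1,\dots,\lambda_R)$ is differentially private with parameter $\eps/2+R\cdot\eps/(2R)=\eps$. Apply Lemma~\ref{lem:billboard}.
\end{proof}

\subsection{Accuracy}

We begin with the scale. Part (a) below says that prices much larger than $r$ are not needed. Part (b) provides a surplus of $\Theta r$, which will pay for all later errors in the objective.

\begin{lemma}\label{lem:scale}
With probability at least $1-\beta/3$, the output $r$ of $\Scale(\Theta)$ satisfies
\begin{enumerate}
\item[(a)] $\phi(2r)-\phi(4r)\le6\Theta r$, and
\item[(b)] $g(\lambda)+\Theta\|\lambda\|\ge\OPT-\gamma+\Theta r$ for all $\lambda\ge0$.
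\end{enumerate}
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:sv} and the choice of $\Theta_0$, with probability $1-\beta/3$ every label ``above'' implies $q_i\ge\Theta$ and the label ``below'' implies $q_i\le3\Theta$. Since $q_J\le V/(2r_J)\le\Theta/2$, some index $i$ is labeled ``below''. This gives (a).

If $i=0$, then $\Theta r=\gamma$, and (b) follows from $g\ge\OPT$. If $i>0$, then $q_{i-1}=(\phi(r)-\phi(2r))/r\ge\Theta$, so $\phi(r)\ge\OPT+\Theta r$. This proves (b) for $\|\lambda\|\le r$. For $\|\lambda\|>r$, use $g\ge\OPT$ again.
\end{proof}

The next lemma is where the factor $k$ is saved.

\begin{lemma}\label{lem:shrink}
In the main case, $\Shrink$ is an $(\eps',\beta',\kappa)$-minimizer for
\[
 \kappa=\frac{8\Delta(L+1)}{\eps'}\Big((L+1)\ln(2k)+\ln\frac{4(L+1)}{\beta'}\Big).
\]
\end{lemma}
\begin{proof}
Privacy is Lemma~\ref{lem:priv}. Assume~\eqref{eq:promise}. Let $\beta_0=\beta'/(2(L+1))$ and
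\[
 t_i=\frac{8\Delta}{\eps_0}\Big(\theta\varrho+s_i\ln\frac2{\beta_0}\Big).
\]
Since $\sum_{i=1}^Ls_i+s_L=\varrho$, we have $\sum_{i=1}^Lt_i+t_L=\kappa\varrho$. By~\eqref{eq:promise}, $\min_{Q_0}F=F^*$. Say that step $i$ \emph{succeeds} if $\min_{Q_i}F\le\min_{Q_{i-1}}F+t_i$.

Suppose the steps before $i$ have succeeded, and let $\lambda^\circ$ minimize $F$ on $Q_{i-1}$. Then $F(\lambda^\circ)\le F^*+\kappa\varrho$, so $\|\lambda^\circ-z\|_1\le\varrho$. Let $\mu$ be the probability measure on $\RR^k$ with density proportional to $\exp(-\theta\|\zeta-z\|_1/s_i)$. A union bound over the coordinates gives $\mu(z+s_iB_\infty)\ge1-ke^{-\theta}=1/2$. Translation by $\lambda^\circ-z$ changes the density by a factor of at most $e^{\theta\varrho/s_i}$, so
\[
 \mu(\lambda^\circ+s_iB_\infty)\ge\tfrac12e^{-\theta\varrho/s_i}.
\]
Every $\zeta\in\lambda^\circ+s_iB_\infty$ lies in the domain of $\Phi_i$ and has $\Phi_i(\zeta)=F(\lambda^\circ)$. Also $\min_{Q_i}F=\Phi_i(\zeta_i)$. By Lemma~\ref{lem:em}(ii), an exact draw fails with probability at most
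\[
 2\exp\Big(\frac{\theta\varrho}{s_i}-\frac{\eps_0t_i}{8\Delta s_i}\Big)=\beta_0 .
\]

For an exact last draw, Lemma~\ref{lem:em}(iii) and $ks_L\le\varrho$ give, with probability $1-\beta_0$,
\[
 F(\hat\lambda)-\min_{Q_L}F\le\frac{8\Delta s_L}{\eps_0}\Big(k\ln2+\ln\frac1{\beta_0}\Big)\le t_L .
\]
Approximate sampling at most doubles each of the $L+1$ failure probabilities. So with probability $1-\beta'$ the losses add up to at most $\kappa\varrho$.
\end{proof}

The penalties guarantee~\eqref{eq:promise} in each round, with a radius that halves every time. Put $h=r/(256\omega^4)$.

\begin{lemma}\label{lem:rounds}
Fix any shifts, and any $r$ satisfying Lemma~\ref{lem:scale}(a). With probability at least $1-\beta/3$,
\[
 F_R(\lambda_R)\le F_R^*+\Delta h\qquad\text{and}\qquad\|\lambda_R\|\le6\omega r .
\]
\end{lemma}
\begin{proof}
We show by induction that $F_t(\lambda_t)\le F_t^*+\eta_t$.

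By Lemma~\ref{lem:scale}(a) and convexity, $\phi(s)\ge\phi(4r)-3\Theta(s-4r)$ for $s\ge4r$. Hence every $\lambda\ge0$ satisfies
\[
 g(\lambda)+3\Theta\|\lambda\|\ge\phi(4r)\ge g(0)-4kwr .
\]
Moreover $|G-g|\le kw\cdot r/\omega=\Delta r$ everywhere. So $F_0(0)-F_0^*\le(4\omega+2)\Delta r\le\eta_0$.

Assume the claim for $t$. Then $F_t^*\le F_{t+1}^*\le F_{t+1}(\lambda_t)\le F_t^*+\eta_t$. Any $\lambda\ge0$ with $F_{t+1}(\lambda)\le F_{t+1}^*+\eta_t$ therefore has
\[
 F_t^*+a\|\lambda-\lambda_t\|\le F_{t+1}(\lambda)\le F_t^*+2\eta_t ,
\]
so $\|\lambda-\lambda_t\|\le2\eta_t/a=\varrho_t$. Since $\kappa\varrho_t=\eta_{t+1}\le\eta_t$, condition~\eqref{eq:promise} holds. With probability $1-\beta/(3R)$ we get the claim for $t+1$, and with it $\|\lambda_{t+1}-\lambda_t\|\le\varrho_t$.

Finally, $2^R\ge2048\omega^5$ gives $\eta_R\le\Delta h$, and $\|\lambda_R\|\le\sum_t\varrho_t\le\eta_0/\kappa\le6\omega r$.
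\end{proof}

Best responses can jump as the prices move, for example when many agents are tied. The shifts spread these jumps out. Let
\[
 \bar l(\lambda)=\frac1M\sum_{m=1}^Ml\big(x(\lambda+U_m)\big),
\]
so that $-\bar l(\lambda)$ is a subgradient of $G$ at $\lambda\ge0$. Since $\lambda_R$ depends on the shifts, we need a statement that is uniform in $\lambda$.

\begin{lemma}\label{lem:smooth}
Fix $r$. With probability at least $1-\beta/3$ over the shifts, $\|\bar l(\lambda)-\bar l(\lambda')\|_1\le\Delta$ for all $\lambda,\lambda'\in[0,7\omega r]^k$ with $\|\lambda-\lambda'\|_\infty\le h$.
\end{lemma}
\begin{proof}
Let $\rho=r/\omega$ and $\xi=r/(8\omega^2)$. With $\mathbf e_j$ the standard basis vectors, define
\[
 \psi_j(z)=\frac{g(z+\xi\mathbf e_j)-2g(z)+g(z-\xi\mathbf e_j)}{\xi}\in[0,2w],\qquad
 \psi=\sum_{j=1}^k\psi_j\in[0,2\omega\Delta].
\]
Let $u$ be a subgradient of $g$ at a point $y\in z+[0,2h]^k$. Then $g(y)-g(y-\xi\mathbf e_j)\le\xi u_j\le g(y+\xi\mathbf e_j)-g(y)$. Replacing $y$ by $z$ changes each of these two bounds by at most $4kwh$. So any two subgradients $u,u'$ at points of this cube satisfy
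\begin{equation}\label{eq:osc}
 \|u-u'\|_1\le\psi(z)+\frac{8k^2wh}{\xi}=\psi(z)+\frac{k\Delta}{4\omega}\le\psi(z)+\frac\Delta4 .
\end{equation}

Next we bound the mean of $\psi$. For a $w$-Lipschitz function $f$ on $\RR$, put $f_\xi(t)=f(t+\xi)-f(t)$. Then
\[
 \int_0^\rho\big(f_\xi(t)-f_\xi(t-\xi)\big)\,dt=\int_{\rho-\xi}^{\rho}f_\xi(t)\,dt-\int_{-\xi}^0f_\xi(t)\,dt\le2w\xi^2 .
\]
Applying this to $g$ along each coordinate gives $\EE\,\psi(z+U_m)\le2kw\xi/\rho=\Delta/4$ for every fixed $z$. By Hoeffding's inequality,
\[
 \Pr\Big[\frac1M\sum_m\psi(z+U_m)>\frac{3\Delta}4\Big]\le e^{-M/(8\omega^2)}\le2^{-kR}\,\frac\beta3 .
\]
The grid $h\mathbb Z^k\cap[0,7\omega r]^k$ has at most $(1792\omega^5+1)^k\le2^{kR}$ points. So with probability $1-\beta/3$ the average is at most $3\Delta/4$ at all of them. Any pair $\lambda,\lambda'$ as in the statement lies in $z+[0,2h]^k$ for some grid point $z$. Apply~\eqref{eq:osc} at $z+U_m$ and average over $m$.
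\end{proof}

We can now read off both guarantees by moving $\lambda_R$ a distance at most $h$, in two different directions.

\begin{proposition}\label{prop:red}
With probability at least $1-\beta$, the output of $\Main$ satisfies
\[
 v(\bar x)\ge\OPT-\gamma\qquad\text{and}\qquad\viol_p(\bar x)\le8(R+2)\kappa+3\Theta_0 .
\]
\end{proposition}
\begin{proof}
Assume the conclusions of Lemmas~\ref{lem:scale}, \ref{lem:rounds} and~\ref{lem:smooth}. Write $\hat\lambda=\lambda_R$ and $y=\bar l(\hat\lambda)$. Take any $\lambda\ge0$ with $\|\lambda-\hat\lambda\|\le h$. The subgradient inequality at $\lambda$, followed by $F_R(\hat\lambda)\le F_R(\lambda)+\Delta h$, gives
\[
 \ip{\bar l(\lambda)}{\lambda-\hat\lambda}\le G(\hat\lambda)-G(\lambda)\le A\big(\|\lambda\|-\|\hat\lambda\|\big)+Ra\|\lambda-\hat\lambda\|+\Delta h .
\]
Both points lie in $[0,7\omega r]^k$, so $\|\bar l(\lambda)-y\|_1\le\Delta\le a$. Therefore
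\begin{equation}\label{eq:kkt}
 \ip{y}{\lambda-\hat\lambda}\le A\big(\|\lambda\|-\|\hat\lambda\|\big)+(R+1)a\|\lambda-\hat\lambda\|+\Delta h .
\end{equation}

\emph{Feasibility.} Choose $u\ge0$ with $\|u\|\le1$ and $\ip yu=\|y_+\|_p$, and put $\lambda=\hat\lambda+hu$ in~\eqref{eq:kkt}. This gives $\|y_+\|_p\le A+(R+2)a=8(R+2)\kappa+3\Theta$. By convexity, $l(\bar x)\le y$ in every coordinate.

\emph{Objective.} If $\|\hat\lambda\|\ge h$, put $\lambda=(1-h/\|\hat\lambda\|)\hat\lambda$ in~\eqref{eq:kkt}. This gives $\ip y{\hat\lambda}\ge(A-(R+2)a)\|\hat\lambda\|=3\Theta\|\hat\lambda\|$. Otherwise put $\lambda=0$. In both cases,
\[
 \ip y{\hat\lambda}\ge\Theta\|\hat\lambda\|-\Delta h .
\]
Let $x_m=x(\hat\lambda+U_m)$. Since $w\|U_m\|_1\le\Delta r$,
\[
 v(x_m)=g(\hat\lambda+U_m)+\ip{\hat\lambda+U_m}{l(x_m)}\ge g(\hat\lambda)+\ip{\hat\lambda}{l(x_m)}-2\Delta r .
\]
Average over $m$. Concavity of $v$, the bound $h\le r$ and Lemma~\ref{lem:scale}(b) give
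\[
 v(\bar x)\ge g(\hat\lambda)+\Theta\|\hat\lambda\|-3\Delta r\ge\OPT-\gamma+(\Theta-3\Delta)r\ge\OPT-\gamma.\qedhere
\]
\end{proof}

\begin{theorem}[Main theorem]\label{thm:main}
Consider a class of linearly separable convex programs with $\ell_1$ sensitivity $\Delta$, width $w\ge\Delta$ and gap $V$, and let $0<\gamma\le V$. Then $\Main$ is $(\eps,0)$-jointly differentially private. With probability at least $1-\beta$, its output $\bar x\in S$ satisfies $v(\bar x)\ge\OPT-\gamma$ and
\[
 \viol_\infty(\bar x)=O\left(\frac\Delta\eps\left[R^2\log(2k)\Big(\log^2(2k)+\log\frac R\beta\Big)+\log\log\frac{4V}\gamma\right]\right),
 \qquad R=O\Big(\log\frac{2kw}\Delta\Big).
\]
The running time is polynomial in $n$, $k$, $w/\Delta$, $1/\eps$, $\log(1/\beta)$ and $\log(V/\gamma)$.
\end{theorem}
\begin{proof}
Privacy is Theorem~\ref{thm:priv}. For accuracy, apply Proposition~\ref{prop:red} with the value of $\kappa$ from Lemma~\ref{lem:shrink}, where $\eps'=\eps/(2R)$ and $\beta'=\beta/(3R)$. The running time is proved in Appendix~\ref{app:time}.
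\end{proof}

\begin{running}
Take $\gamma=2^{-n}$. Every car's own requirements are met exactly, the welfare is at least $\OPT-2^{-n}$, and no feeder is overloaded in any hour by more than $(d/\eps)\,\polylog(n,k,1/\beta)$.
\end{running}

\section{Examples}\label{sec:ex}

We revisit three applications from~\cite{HHRW}. In each, an agent's consumption $c^{(i)}(x^{(i)})$ lies in $[0,1]^k$ and has $\ell_1$ norm at most some $d\le k$. In $d$-demand allocation, $d$ is the bundle size. In multi-commodity flow, $k$ is the number of edges and $d$ bounds the path length. In knapsack, $d=k$.

We can therefore take $\Delta=2d$, $\sigma=\sqrt{2d}$ and $w=\max\{n,2d\}$. Values and edge costs lie in $[0,1]$, so $V=nd$ works. The table lists the guarantees of Theorem~\ref{thm:main}, and of Theorem~\ref{thm:approx} below, for $\gamma=2^{-n}$. Logarithmic factors are suppressed.

\begin{center}
\renewcommand{\arraystretch}{1.25}
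\begin{tabular}{|l|c|c|c|c|c|}
\hline
 & \multicolumn{2}{c|}{As stated in~\cite{HHRW}, $\delta>0$} & \multicolumn{3}{c|}{This paper}\\ \cline{2-6}
 & Objective & Total & Objective & \multicolumn{2}{c|}{Largest violation}\\
Problem & loss & violation & loss & $\delta=0$ & $\delta>0$\\ \hline
$d$-demand allocation & $kd/\eps$ & $kd/\eps$ & $2^{-n}$ & $d/\eps$ & $\sqrt d/\eps$\\
Multi-commodity flow & $k\sqrt d/\eps$ & $k\sqrt d/\eps$ & $2^{-n}$ & $d/\eps$ & $\sqrt d/\eps$\\
Knapsack & $k^{3/2}\tau/\eps$ & $k^{3/2}/\eps$ & $2^{-n}$ & $k/\eps$ & $\sqrt k/\eps$\\ \hline
\end{tabular}
\end{center}

For knapsack, $\tau$ is the largest ratio of a value to a weight. It may be arbitrarily large, and it does not appear in our bounds.

When agents can be left unserved, a bound on the largest violation converts into exact feasibility. This gives our rows of Table~\ref{tab:packing}.

\begin{corollary}
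Suppose that for each $i\in[n]$ we have $0\in S^{(i)}$, $c^{(i)}(0)=0$, $v^{(i)}\in[0,1]$, $c^{(i)}\in[0,1]^k$ and $\|c^{(i)}\|_1\le d$, where $1\le d\le k$, and that there is no agent $0$. Let $\alpha\in(0,1)$. If
\[
 \min_jb_j\ge\frac{d}{\alpha\eps}\,\polylog(n,k,1/\beta),
\]
then a polynomial-time $\eps$-jointly private algorithm finds, with probability $1-\beta$, a feasible solution of value at least $(1-\alpha)\OPT-2^{-n}$. Under $(\eps,\delta)$-joint privacy with $0<\delta\le1/2$, the factor $d$ can be replaced by $\sqrt{d\log(1/\delta)}$.
\end{corollary}
\begin{proof}
Discard the constraints with $b_j>n$, which cannot bind. If $x^*$ is optimal, then $(1-\alpha)x^*$ is feasible for the supply $(1-\alpha)b$ and has value at least $(1-\alpha)\OPT$. Apply Theorem~\ref{thm:main} or Theorem~\ref{thm:approx} to this reduced supply, with $\gamma=2^{-n}$. The violation is at most $\alpha\min_jb_j$, so the original constraints hold.
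\end{proof}

\section{Variations}\label{sec:var}

\subsection{Approximate Privacy}

When $\delta>0$, we can follow $\Scale$ by noisy multiplicative weights, as in~\cite{HZ18,CC24}. The width then disappears from the accuracy bound.

\begin{theorem}\label{thm:approx}
Consider a class with $\ell_2$ sensitivity $\sigma$, width $w$ and gap $V$. Let $0<\gamma\le V$ and $0<\delta\le1/2$. There is an $(\eps,\delta)$-jointly differentially private algorithm whose output $\bar x\in S$, with probability at least $1-\beta$, satisfies $v(\bar x)\ge\OPT-\gamma$ and
\[
 \viol_\infty(\bar x)=O\left(\frac\sigma\eps\left[\sqrt{\log\frac1\delta\,\log\frac k\beta}+\log\frac1\beta+\log\log\frac{4V}\gamma\right]\right).
\]
The running time is polynomial in $n$, $k$, $w/\sigma$, $\log(1/\beta)$ and $\log(V/\gamma)$.
\end{theorem}

To compare with~\eqref{eq:old}, take $w\ge2$, $V=\tau kw$ and $\gamma=V2^{-kw}$. The bound above is then $O(E/k)$.

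\begin{proof}
Use $p=\infty$, $\|\cdot\|=\|\cdot\|_1$ and $\Delta=\sigma$, which is allowed because $\sigma B_2\subseteq\sigma B_\infty$. Set
\[
 s=\frac{4\sigma\sqrt{\ln(1/\delta)}}\eps,\qquad H=\ln\frac{3(k+1)}\beta,\qquad\Theta=\max\{\Theta_0,16s\sqrt H\},
\]
and let $T=\lceil(w+\Theta)^2/s^2\rceil$, $\eta=\sqrt H/(Ts)$ and $r=\Scale(\Theta)$.

Index $\RR^{k+1}$ by $0,\dots,k$, and start from $Y_0=0$. In round $t=1,\dots,T$, let $\pi_t$ be the probability vector with $\pi_{t,j}\propto\exp(\eta Y_{t-1,j})$, and put
\[
 \lambda_t=4r(\pi_{t,1},\dots,\pi_{t,k}),\qquad x_t=x(\lambda_t),\qquad y_t=(\Theta,l(x_t)),\qquad Y_t=Y_{t-1}+y_t+Z_t ,
\]
with independent $Z_t\sim\mathcal N(0,Ts^2I)$. Output $\bar x=\frac1T\sum_tx_t$.

\emph{Privacy.} By~\cite{BS}, an adaptive composition of $T$ Gaussian mechanisms with $\ell_2$ sensitivity $\sigma$ and variance $Ts^2$ is $(\rho+2\sqrt{\rho\ln(1/\delta)},\delta)$-private, where $\rho=\sigma^2/(2s^2)$. The first parameter is at most $\eps/2$. Now apply Lemmas~\ref{lem:priv} and~\ref{lem:billboard}.

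\emph{Regret.} Let $W_t=\sum_j\exp(\eta Y_{t,j})$. Hoeffding's lemma and $(w+\Theta)^2\le Ts^2$ give
\[
 \EE[W_t\mid Z_1,\dots,Z_{t-1}]=W_{t-1}\,e^{\eta^2Ts^2/2}\sum_j\pi_{t,j}e^{\eta y_{t,j}}\le W_{t-1}\exp\big(\eta\ip{\pi_t}{y_t}+\eta^2Ts^2\big).
\]
So $W_t\exp(-\eta\sum_{t'\le t}\ip{\pi_{t'}}{y_{t'}}-t\eta^2Ts^2)$ is a supermartingale starting at $k+1$. By Markov's inequality, $\ln W_T\le2H+\eta\sum_t\ip{\pi_t}{y_t}$ with probability $1-\beta/3$. Also with probability $1-\beta/3$, every coordinate of $\frac1T\sum_tZ_t\sim\mathcal N(0,s^2I)$ is at least $-s\sqrt{2H}$. Since $\ln W_T\ge\eta Y_{T,j}$ for each $j$,
\[
 \max_j\frac1T\sum_ty_{t,j}\le\frac1T\sum_t\ip{\pi_t}{y_t}+4s\sqrt H\le\frac1T\sum_t\ip{\pi_t}{y_t}+\frac\Theta4 .
\]

\emph{Accuracy.} Assume also the conclusions of Lemma~\ref{lem:scale}, and let $\nu=\viol_\infty(\bar x)$. By convexity, the left side above is at least $\max\{\Theta,\nu\}$. Furthermore $4r(\ip{\pi_t}{y_t}-\Theta)=v(x_t)-g(\lambda_t)-\Theta\|\lambda_t\|_1$. By concavity of $v$,
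\begin{equation}\label{eq:mw}
 4r(\nu-\Theta)_+\le v(\bar x)-\frac1T\sum_t\big(g(\lambda_t)+\Theta\|\lambda_t\|_1\big)+\Theta r .
\end{equation}
The left side is nonnegative, so Lemma~\ref{lem:scale}(b) gives $v(\bar x)\ge\OPT-\gamma$. For the violation, note that $g(\lambda_t)\ge\phi(4r)$, and that $v(\bar x)\le\phi(2r)+2r\nu$ by the definition of $g$. Then~\eqref{eq:mw} and Lemma~\ref{lem:scale}(a) give $4r(\nu-\Theta)\le2r\nu+7\Theta r$, so $\nu\le11\Theta/2$.

The algorithm makes $T$ rounds of best responses, and $\Scale$ is treated in Appendix~\ref{app:time}.
\end{proof}

\subsection{Arbitrary Sensitivity Sets}

We return to pure privacy. Let $N(X,Y)$ be the least number of translates of $Y$ that cover $X$, and let $X^\circ$ be the polar body of $X$. Define
\[
 \Gamma_p(K)=\sup_{s>0}\;s\ln N(K,sB_p),\qquad\Delta=\max_{u\in K}\|u\|_p .
\]
We have $N(K,sB_p)\ge2$ for $s<\Delta$, and $N(K,sB_p)\le(1+2\Delta/s)^k$ for all $s$. Hence $\Delta\ln2\le\Gamma_p(K)\le2k\Delta$.

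Our algorithm covers sets of prices, whereas $\Gamma_p(K)$ concerns sets of demands. The two are related by the following theorem.

\begin{lemma}[E.~Milman~\cite{Mil}]\label{lem:milman}
There is a universal constant $C$ such that all origin-symmetric convex bodies $X,Y\subset\RR^k$ satisfy
\[
 \ln N(X,Y)\le C\ln(1+k)\ln\ln(2+k)\cdot\ln N\big(Y^\circ,(C\ln(1+k))^{-1}X^\circ\big).
\]
\end{lemma}

\begin{theorem}\label{thm:general}
Fix $p\in[1,\infty]$ and a class with sensitivity set $K$, width $w\ge\Delta$ and gap $V$. For $0<\gamma\le V$, there is an $\eps$-jointly differentially private algorithm whose output $\bar x\in S$, with probability at least $1-\beta$, satisfies $v(\bar x)\ge\OPT-\gamma$ and
\[
 \viol_p(\bar x)\le\frac{\Gamma_p(K)}\eps\,\polylog\Big(k,\frac w\Delta,\frac1\beta,\log\frac{4V}\gamma\Big).
\]
\end{theorem}
\begin{proof}
Let $\Gamma^\circ=\sup_{s>0}s\ln N(B_{p^*},sK^\circ)$. Lemma~\ref{lem:milman} gives $\Gamma^\circ=O(\log^3(2k))\,\Gamma_p(K)$. Put $L=\lceil\log_2k\rceil$, $\eps_0=\eps'/(L+1)$ and $\beta_0=\beta'/(L+1)$. By Theorem~\ref{thm:priv} and Proposition~\ref{prop:red}, it is enough to construct an $(\eps',\beta',\kappa)$-minimizer with
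\[
 \kappa=\frac4{\eps_0}\Big(L\Gamma^\circ+\Delta\ln\frac2{\beta_0}\Big).
\]

Given $(F,z,\varrho)$, let $s_i=2^{-i}\Delta\varrho$ and $Q_0=(z+\varrho B_{p^*})\cap\RR^k_+\subseteq z+s_0K^\circ$. For $i=1,\dots,L$, fix a public cover of $Q_0$ by at most $\exp(\varrho\Gamma^\circ/s_i)$ translates of $s_iK^\circ$. Among their nonempty intersections $Q$ with $Q_{i-1}$, choose $Q_i$ with probability proportional to $\exp(-\eps_0\min_QF/(4s_i))$. Finally, draw $\hat\lambda$ with density proportional to $\exp(-\eps_0F/(2s_L))$ with respect to the uniform measure on $Q_L$ in its affine hull.

By Lemma~\ref{lem:dual}, on $Q_i$ the function $F_D-F_{D'}$ takes values in an interval of length $2s_i$. So each of the $L+1$ draws is $\eps_0$-private.

Under~\eqref{eq:promise} we have $\min_{Q_0}F=F^*$. By Lemma~\ref{lem:em}(ii), with probability $1-\beta_0$ step $i$ raises the minimum by at most $\frac4{\eps_0}(\varrho\Gamma^\circ+s_i\ln(1/\beta_0))$. By Lemma~\ref{lem:em}(iii), with probability $1-\beta_0$ the last draw loses at most $\frac4{\eps_0}(\Delta\varrho\ln2+s_L\ln(1/\beta_0))$. These losses sum to $\kappa\varrho$.
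\end{proof}

\subsection{A Matching Lower Bound}

The following bound applies to all jointly private algorithms, whether or not they use prices or a billboard. Here $\Delta=\max_{u\in K}\|u\|_1$.

\begin{theorem}\label{thm:lower}
Let $K\subset\RR^k$ be an origin-symmetric convex body, and let $\eps\le1/3$. There is a class with sensitivity set $K$, dual bound $1$, $n=O(k\log(2k)/\eps)$ agents, and width and gap at most $n\Delta$, with the following property. If an $\eps$-jointly differentially private algorithm, on every feasible program, outputs with probability $3/4$ a point $x\in S$ with $\viol_1(x)\le\alpha$ and $v(x)\ge\OPT-\gamma$, then
\[
 2\alpha+\gamma>\frac{\Gamma_1(K)}{32\,\eps}.
\]
\end{theorem}
\begin{proof}
Choose $s$ such that $N=N(K,sB_1)$ satisfies $s\ln N\ge\Gamma_1(K)/2$. Then $N\ge2$. A maximal subset $P\subseteq K$ with pairwise $\ell_1$ distances greater than $s$ has at least $N$ points. Let $m=\lfloor\ln N/(2\eps)\rfloor\ge\ln N/(4\eps)$ and $n=2m$. We have
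\[
 \tfrac12\Delta\ln2\le s\ln N\le sk\ln(1+2\Delta/s)\le k\sqrt{2\Delta s},
\]
so $s\ge\Delta/(18k^2)$ and $\ln N=O(k\log(2k))$. This gives the bound on $n$.

Let $b=0$, and give every agent $c^{(i)}(x)=x$ and $v^{(i)}(x)=\ip{\mathbf 1}{x}$. An agent is either \emph{flexible}, with $S^{(i)}=K/2$, or \emph{rigid}, with $S^{(i)}=\{u/2\}$ for some $u\in K$. Since $v(x)=\ip{\mathbf 1}{l(x)}$, the class has the stated parameters.

For $u\in P$, let $D_u$ consist of $m$ rigid agents at $u/2$ followed by $m$ flexible agents. This program is feasible, with $\OPT=0$. When the algorithm succeeds on $D_u$, the sum $Y$ of the flexible agents' outputs satisfies
\[
 \|Y+mu/2\|_1=\|l(x)\|_1=2\,\viol_1(x)-v(x)\le2\alpha+\gamma .
\]
Suppose that $2\alpha+\gamma\le ms/4$. Then these events for $Y$ are disjoint for different $u\in P$. Fix $u_0\in P$, and change the rigid agents one at a time. By joint privacy, each of the events has probability at least $\frac34e^{-\eps m}\ge\frac34N^{-1/2}$ on $D_{u_0}$. Hence $1\ge\frac34\sqrt N\ge\frac34\sqrt2$, which is false. So $2\alpha+\gamma>ms/4\ge\Gamma_1(K)/(32\eps)$.
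\end{proof}

On this class, take $\beta=1/4$ and $\gamma=\Delta/100$. Then Theorems~\ref{thm:general} and~\ref{thm:lower} agree on the total violation up to a factor $\polylog(k/\eps)$, for every $K$.

Suppose now that $K\supseteq(\Delta/k)B_\infty$. Comparing volumes gives $N(K,sB_1)\ge(\Delta/(es))^k$, and the choice $s=\Delta/e^2$ gives $\Gamma_1(K)\ge k\Delta/e^2$. This has two consequences.
\begin{itemize}
\item For $K=\Delta B_1$, some constraint must be violated by $\Omega(\Delta/\eps)$ unless the objective loss is $\Omega(k\Delta/\eps)$. So Theorem~\ref{thm:main} is optimal up to its logarithmic factors, which we have not tried to minimize.
\item For $K=\sigma B_2$ we have $\Delta=\sigma\sqrt k$, so $2\alpha+\gamma=\Omega(k^{3/2}\sigma/\eps)$. Thus~\eqref{eq:old} cannot hold with $\delta=0$, and the passage from $\ell_2$ to $\ell_1$ sensitivity is necessary.
\end{itemize}

\appendix
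\section{Polynomial-Time Implementation}\label{app:time}

We use two standard tools.
\begin{enumerate}
\item \emph{The ellipsoid method.} Given values and subgradients of a convex function on a box or simplex, it deterministically computes the minimum to within $\chi$ times the range of the function, in time $\mathrm{poly}(k,\log(1/\chi))$.
\item \emph{The grid walk} of Applegate and Kannan~\cite{AK}, as analyzed in~\cite{BST}. Given a convex $H$-Lipschitz function $f$ on $[0,1]^k$, it draws in time $\mathrm{poly}(k,H,1/\chi)$ from a density within a factor $e^{\pm\chi}$ of $e^{-f}/\int e^{-f}$. It runs a Metropolis walk on a grid with polynomially many cells per axis, and returns a uniform point of the final cell.
\end{enumerate}

One best response from each agent gives a value and a subgradient of $g$ at any $\lambda\ge0$. So we can evaluate each $F_t$, with a subgradient, in polynomial time. When $\|\cdot\|=\|\cdot\|_1$, the number $\phi(t)$ is the minimum of $g$ over a simplex on which its range is at most $2wt$. The ellipsoid method therefore computes the queries of $\Scale$ to the required accuracy.

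It remains to implement $\Shrink$. In every call, $F$ is convex and $W$-Lipschitz in $\ell_1$, where $W=w+A+Ra$. The ratio $W/\Delta$ is polynomial in the parameters of Theorem~\ref{thm:main}. Each $Q_i$ is a box, almost surely of full dimension.

The function $\Phi_i$ is convex, because it is the minimum over $\lambda$ of a convex function on a convex set of pairs $(\zeta,\lambda)$. It is also $W$-Lipschitz in $\ell_1$. Indeed, the $j$th side of the box $Q_{i-1}\cap(\zeta+s_iB_\infty)$ is an interval whose endpoints are $1$-Lipschitz functions of $\zeta_j$. So every point of the box for $\zeta$ is within $\ell_1$ distance $\|\zeta-\zeta'\|_1$ of the box for $\zeta'$.

The domain of $\zeta_i$ is a box with sides at most $6s_i$. After we rescale it to $[0,1]^k$, the negative log-density is convex and $(6\theta+W/\Delta)$-Lipschitz in $\ell_1$. The same holds for the last draw. We run the grid walk with $\chi=\eps_0/8$.

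The walk can evaluate $\Phi_i$ only approximately. However, with exact evaluations it ends in each cell with probability at least $e^{-\mathrm{poly}}$, and it takes polynomially many steps. An error $\chi'$ in the log-density changes each transition by $O(\chi')$ in total variation. So some $\chi'=e^{-\mathrm{poly}}$ changes the probability of every final cell by a factor of at most $e^{\pm\eps_0/8}$. The ellipsoid method reaches this accuracy in polynomial time.

Each draw is thus within a factor $e^{\pm\eps_0/4}$ of its target, as Algorithm~\ref{alg:shrink} requires. Nothing in this argument uses feasibility or~\eqref{eq:promise}, so the implementation is purely private on every program in the class.

\end{document}
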